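\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\pe}[1]{\langle #1\rangle}

\begin{document}

\title[Rank-one perturbations of diagonal operators]
{Rank-one perturbations of diagonal operators:\\
a short proof of the existence of hyperinvariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof that every non-scalar rank-one perturbation
$T=D_\Lambda+u\otimes v$ of a diagonal operator has a non-trivial closed
hyperinvariant subspace. If $T$ has no eigenvalues and the diagonal has two
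cluster points, we also obtain spectral subspaces that are neither zero nor
dense. This contains the main theorem of Gallardo-Guti\'errez and
Gonz\'alez-Do\~na on Pearcy's problem, and their logarithmic summability
condition is not needed. Unlike the recent solution of that problem by Guo,
Jiang, Wang and Zhu, the argument uses no analytic capacity. It rests on
Cauchy's formula, applied either to a square root or to a distance function.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A normal operator has plenty of invariant subspaces, but it is hard to see what
becomes of them under a perturbation, even one of rank one. In the seventies
Pearcy \cite[Problem K]{Pearcy} asked whether every rank-one perturbation of a
diagonal operator with eigenvalues dense in the unit disc $\D$ has a
non-trivial closed invariant subspace.

Let $\{e_n\}_{n\ge1}$ be an orthonormal basis of a complex Hilbert space $H$,
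let $\Lambda=(\lambda_n)_{n\ge1}$ be a bounded complex sequence, and put
$D_\Lambda e_n=\lambda_ne_n$. The operators in question are
\begin{equation}\label{T}
 T=D_\Lambda+u\otimes v,\qquad
 u=\sum_{n\ge1}\alpha_ne_n\in H,\quad v=\sum_{n\ge1}\beta_ne_n\in H,
\end{equation}
where $(u\otimes v)x=\pe{x,v}u$. For non-scalar $T$, Foia\c{s}, Jung, Ko and
Pearcy \cite{FJKP07} found a non-trivial closed \emph{hyperinvariant} subspace,
that is, one invariant under all operators commuting with $T$, when
$(\alpha_n)$ and $(\beta_n)$ lie in $\ell^{2/3}$. Fang and Xia \cite{FX}
replaced $\ell^{2/3}$ by $\ell^1$. Gallardo-Guti\'errez and Gonz\'alez-Do\~na
\cite{GG1} required only one of the two sequences to lie in $\ell^1$, and then
came within a logarithm of the general case. In their statement,
$T\in(\RO)$ means that no $\alpha_n\beta_n$ vanishes, the $\lambda_n$ are
distinct, and $\Lambda$ has more than one cluster point.

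\begin{thm}[Gallardo-Guti\'errez and Gonz\'alez-Do\~na
{\cite[Theorem 2.1]{GG2}}]
Let $T$ in \eqref{T} be non-scalar. Suppose that $\alpha_n\beta_n=0$ for some
$n$, or else that
\[
 \sum_{n\ge1}\Bigl(|\alpha_n|^2\log\frac1{|\alpha_n|}
 +|\beta_n|^2\log\frac1{|\beta_n|}\Bigr)<\infty .
\]
Then $T$ has a non-trivial closed hyperinvariant subspace. If in addition
$T\in(\RO)$, $\sigma(T)$ is connected, and neither $T$ nor $T^*$ has
eigenvalues, then some spectral subspace of $T$ is non-zero and not dense.
\end{thm}

The argument in \cite{GG2} combines two almost everywhere convergence lemmas,
Ionascu's description of the spectrum, the construction of spectral subspaces
in \cite{GG1}, and a quasisimilarity statement (see Section~\ref{sec3}).

Recently Guo, Jiang, Wang and Zhu \cite{GJWZ} solved Pearcy's problem. They
obtain invariant subspaces for all trace-class perturbations of subnormal
operators, and their method gives hyperinvariant subspaces for perturbations of
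normal operators. The removal of the summability condition is therefore due to
them. Their proof relies on Tolsa's theory of analytic capacity \cite{Tolsa},
including weak-type and principal value theorems for Cauchy transforms, and on
an estimate of Aleman, Richter and Sundberg \cite{ARS}.

The purpose of this note is to prove both assertions of the theorem above, for
arbitrary $u$ and $v$, without any of these tools. This is done in
Theorem~\ref{main}. We use Cauchy's formula, the Cauchy--Green formula and weak
compactness. The degenerate case in which $T$ is a scalar plus a compact
operator is covered, as usual, by Lomonosov's theorem.

The idea is to truncate $u$, so that the perturbation determinant $\Delta$
becomes a rational function, and to measure paths with the length element
$|\Delta(w)|\,|dw|$. If a short path crosses a given annulus, a square root
with its branch cut along that path yields an almost exact bounded orbit. If no
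short path does, the distance function is a cut-off whose gradient can be
divided by $\Delta$, and this yields an exact bounded orbit. The zeros of
$\Delta$ never have to be located or avoided.

Several ingredients have a history. Integrating a formal resolvent across the
spectrum is the method of \cite{FJKP07,FX,GG1}, and integrating it against the
$\bar\partial$-derivative of a cut-off goes back to Dyn'kin \cite{Dynkin}.
Pairing vectors that are localized in disjoint sets for $T$ and $T^*$ is
standard in local spectral theory \cite{LN}, and is also the scheme of
\cite{GG2,GJWZ}. An alternative between a path on which a Cauchy transform is
small and a barrier on which it is not underlies Thomson's colouring argument
\cite{Thomson}, and turning a distance function into a cut-off is familiar from
the theory of extremal length. What appears to be new is the use of the metric
$|\Delta|\,|dw|$ together with the square root, which reduces each side of the
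alternative to a direct computation.

Section~\ref{sec2} contains the proof. Section~\ref{sec3} discusses the zeros
of the determinant and the scope of the method.

\subsection{The framework}
Throughout, $T$ is given by \eqref{T}. A \emph{cluster point} of $\Lambda$ is
the limit of a subsequence. We write $\overline B(a,r)$ for the closed disc with
centre $a$ and radius $r$, and $dA$ for area measure. We use Lomonosov's
theorem \cite{Lomonosov} in the following form: \emph{a non-zero compact
operator on an infinite-dimensional complex Hilbert space has a non-trivial
closed hyperinvariant subspace.}

\subsection{Spectral subspaces}
For $a\in\C$ and $r>0$ set
\[
 X_T(a,r)=\Bigl\{x\in H:\ \limsup_{j\to\infty}\|(T-a)^jx\|^{1/j}\le r\Bigr\}.
\]
This linear manifold is invariant under every operator commuting with $T$.

If $T$ has no eigenvalues, the \emph{spectral subspace} $H_T(F)$ of a closed
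set $F$ consists of those $x$ for which $(T-z)f(z)=x$ has a holomorphic
solution $f:\C\setminus F\to H$. Near infinity the only solution is the Laurent
series $-\sum_{j\ge0}(z-a)^{-j-1}(T-a)^jx$. The formula for its radius of
convergence shows that, for such $T$,
\begin{equation}\label{spectral}
 H_T\bigl(\overline B(a,r)\bigr)=X_T(a,r).
\end{equation}

\begin{lemma}\label{orth}
If $|a-b|>2r$, then $X_T(a,r)\perp X_{T^*}(\overline b,r)$.
\end{lemma}

\begin{proof}
Let $x\in X_T(a,r)$, $y\in X_{T^*}(\overline b,r)$ and $r<\rho<|a-b|/2$.
Expanding the $j$-th power of $(b-a)I=(T-a)-(T-b)$ gives
\[
 |b-a|^j\,|\pe{x,y}|
 \le\sum_{k=0}^j\binom jk\|(T-a)^kx\|\,\|(T^*-\overline b)^{j-k}y\|
 \le C(2\rho)^j,
\]
with $C$ independent of $j$. Let $j\to\infty$.
\end{proof}

\section{Rank-one perturbations of diagonal operators}\label{sec2}

This section is devoted to the following result.

\begin{theorem}\label{main}
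Let $T=D_\Lambda+u\otimes v$, with $u,v\in H$ arbitrary. If $T$ is not a
scalar, it has a non-trivial closed hyperinvariant subspace. Moreover, if $T$
has no eigenvalues and $a\ne b$ are cluster points of $\Lambda$, then
$H_T(\overline B(a,r))$ is non-zero and not dense for every $0<r<|a-b|/2$.
\end{theorem}

For $T\in(\RO)$ the sequence $\Lambda$ has two cluster points, so
Theorem~\ref{main} contains both assertions of \cite[Theorem 2.1]{GG2}.

We need two lemmas from function theory. By a \emph{crossing} we mean a simple
polygonal arc in $\overline\D$ that joins a point of $\overline B(0,1/2)$ to a
point of the unit circle. The first lemma puts a measure on any crossing, with
bounds that do not depend on its length or shape.

\begin{lemma}\label{arc}
Every crossing $\gamma$ carries a complex measure $\nu$ such that
$|d\nu|\le|dw|$, $|\nu(\gamma)|\ge1/32$, and
\[
 \Bigl|\int_\gamma\frac{w^j\,d\nu(w)}{\lambda-w}\Bigr|\le6
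 \qquad(\lambda\notin\gamma,\ j\ge0).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ run from $p$ to $q$. A closed curve in $\C\setminus\gamma$ has the
same winding number about $p$ and $q$. Hence $(z-p)(z-q)$ has a holomorphic
square root $s$ on $\C\setminus\gamma$, and we choose the one with
$s(z)/z\to1$ at infinity. Then $|s|\le2$ on $\overline\D\setminus\gamma$, while
for $|z|>1$
\[
 s(z)=z\,(1-p/z)^{1/2}(1-q/z)^{1/2}=\sum_{k\ge0}c_kz^{1-k}.
\]
Here $c_2=-(p-q)^2/8$. Also $\sum_k|c_k|\le4$, because the moduli of the Taylor
coefficients of $(1-t)^{1/2}$ add up to $2$.

Let $s_+$ and $s_-$ be the boundary values of $s$ on the right and left sides
of $\gamma$, and put
\[
 d\nu=\frac{s_+(w)-s_-(w)}{2\pi i}\,dw .
\]
Clearly $|d\nu|\le|dw|$. Integrate $s(w)$ and $w^js(w)/(w-\lambda)$ over a
large circle, and contract the circle onto the two sides of $\gamma$. The first
integral gives $\nu(\gamma)=c_2$, so $|\nu(\gamma)|\ge1/32$. The second, after
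collecting the residue at $\lambda$, gives
\[
 \int_\gamma\frac{w^j\,d\nu(w)}{\lambda-w}
 =\lambda^js(\lambda)-\sum_{k=0}^{j+1}c_k\lambda^{j+1-k}.
\]
If $|\lambda|\le1$, the right-hand side has modulus at most $2+4$. If
$|\lambda|>1$, it equals $\sum_{k>j+1}c_k\lambda^{j+1-k}$, which has modulus at
most $4$.
\end{proof}

The second lemma applies when every crossing is long in the metric
$|\Delta|\,|dw|$.

\begin{lemma}\label{barrier}
Let $\Delta\not\equiv0$ be a rational function whose poles are simple and lie
in a finite set $P$. Suppose that $\int_\gamma|\Delta|\,|dw|\ge\delta>0$ for
every crossing $\gamma$ disjoint from $P$. Then there is a measurable function
$\varphi$, vanishing outside the annulus $1/2<|w|<1$, such that
$|\varphi|\le1/(2\pi\delta)$ and
\begin{equation}\label{reproduce}
 \int\frac{w^j\Delta(w)\varphi(w)}{\lambda-w}\,dA(w)=\lambda^j
 \qquad(|\lambda|<1/2,\ j\ge0).
\end{equation}
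\end{lemma}

\begin{proof}
For $z\notin P$, let $d(z)$ be the infimum of $\int|\Delta|\,|dw|$ over the
polygonal paths in $\C\setminus P$ from $\overline B(0,1/2)$ to $z$. Then
$d(z)=0$ for $|z|\le1/2$. For $|z|\ge1$ we have $d(z)\ge\delta$, since stopping
a path when it first meets the unit circle and erasing its loops leaves a
crossing. Moreover, $|d(z)-d(z')|\le\int_{[z,z']}|\Delta|\,|dw|$ whenever the
segment $[z,z']$ misses $P$. Thus $d$ is locally Lipschitz off $P$, and
$|\nabla d|\le|\Delta|$ almost everywhere.

The function $\chi=\max\{1-d/\delta,\,0\}$ therefore equals $1$ for
$|z|\le1/2$, equals $0$ for $|z|\ge1$, and satisfies
$|\bar\partial\chi|=\frac12|\nabla\chi|\le|\Delta|/(2\delta)$ almost
everywhere. Put $\varphi=\bar\partial\chi/(\pi\Delta)$. Then \eqref{reproduce}
is the Cauchy--Green formula
\[
 F(\lambda)=\frac1\pi\int\frac{\bar\partial F(w)}{\lambda-w}\,dA(w)
\]
for $F(w)=w^j\chi(w)$. The points of $P$ do not affect this formula. Those in
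$|w|<1/2$ are removable, as $\chi=1$ around them. Circles of radius
$\varepsilon$ about the others contribute $O(\varepsilon)$ because $\chi$ is
bounded, and the area integral converges because $\Delta$ is locally
integrable.
\end{proof}

Together, the two lemmas produce a bounded orbit.

\begin{proposition}\label{orbit}
If $0$ is a cluster point of $\Lambda$, there is a vector $x\ne0$ such that
$\sup_{j\ge0}\|T^jx\|<\infty$.
\end{proposition}

\begin{proof}
Let $u_n=\sum_{k\le n}\alpha_ke_k$ and $T_n=D_\Lambda+u_n\otimes v$, so that
$\|T_n-T\|\to0$. It suffices to find a vector $h$, a constant $C$ and, for $n$
in some infinite set, vectors $x_{n,j}$ $(j\ge0)$ such that
\begin{enumerate}
\item[(a)] $\|x_{n,j}\|\le C$ for all $n$ and $j$;
\item[(b)] $\|T_nx_{n,j}-x_{n,j+1}\|\to0$ as $n\to\infty$, for each $j$;
\item[(c)] $\liminf_n|\pe{x_{n,0},h}|>0$.
\end{enumerate}
Indeed, (a) and (b) give $\|T^jx_{n,0}-x_{n,j}\|\to0$ by induction on $j$. A
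weak limit $x$ of a subsequence of $(x_{n,0})$ then satisfies $\|T^jx\|\le C$
for all $j$, and $x\ne0$ by (c).

For $w$ outside $P_n=\{\lambda_1,\dots,\lambda_n\}$ define
\[
 g_n(w)=\sum_{k\le n}\frac{\alpha_k}{\lambda_k-w}\,e_k,\qquad
 \Delta_n(w)=1+\pe{g_n(w),v}.
\]
The rational function $\Delta_n$ equals $1$ at infinity, its poles are simple
and lie in $P_n$, and
\[
 T_ng_n(w)=w\,g_n(w)+\Delta_n(w)u_n .
\]
Let $\nu$ be a measure on $\overline\D$ for which the functions
$1/(\lambda_k-w)$, $k\le n$, are integrable. The vectors
$y_j=\int w^jg_n(w)\,d\nu(w)$ then satisfy
\begin{gather}
 T_ny_j=y_{j+1}+\Bigl(\int w^j\Delta_n(w)\,d\nu(w)\Bigr)u_n,\label{shift}\\
 \|y_j\|\le\|u\|\,\max_{k\le n}
 \Bigl|\int\frac{w^j\,d\nu(w)}{\lambda_k-w}\Bigr|.\label{norm}
\end{gather}
The choice of $\nu$ depends on the numbers
\[
 \delta_n=\inf\Bigl\{\int_\gamma|\Delta_n|\,|dw|:\
 \gamma\text{ is a crossing disjoint from }P_n\Bigr\}.
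\]

\smallskip
\noindent\emph{Case 1: $\liminf_n\delta_n=0$.}
Along a subsequence there are crossings $\gamma_n$, disjoint from $P_n$, with
$\varepsilon_n=\int_{\gamma_n}|\Delta_n|\,|dw|\to0$. Let $\nu$ be the measure
that Lemma~\ref{arc} puts on $\gamma_n$, and set $x_{n,j}=y_j$. By \eqref{norm}
and \eqref{shift},
\[
 \|x_{n,j}\|\le6\|u\|,\qquad
 \|T_nx_{n,j}-x_{n,j+1}\|\le\varepsilon_n\|u\| .
\]
Furthermore,
\[
 |\pe{x_{n,0},v}|=\Bigl|\int(\Delta_n-1)\,d\nu\Bigr|
 \ge\frac1{32}-\varepsilon_n .
\]
So (a)--(c) hold with $h=v$.

\smallskip
\noindent\emph{Case 2: there is $\delta>0$ with $\delta_n\ge\delta$ for all
large $n$.}
Since $0$ is a cluster point of $\Lambda$ and $\beta_k\to0$, we can fix $m$
with $|\lambda_m|\le1/4$ and $8|\beta_m|\,\|u\|\le\delta$. For large $n$, let
$\varphi_n$ be the function that Lemma~\ref{barrier} gives for $\Delta_n$ and
$\delta$, and take
\[
 d\nu(w)=\frac{\overline{\beta_m}\,\varphi_n(w)}{\lambda_m-w}\,dA(w).
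\]
This density is at most $2|\beta_m|/(\pi\delta)$ in modulus, and
$\int_\D|\lambda-w|^{-1}dA(w)\le2\pi$ for every $\lambda\in\C$. Hence
\eqref{norm} gives
\[
 \|y_j\|\le\frac{4|\beta_m|\,\|u\|}{\delta}\le\frac12 .
\]
By \eqref{shift} and \eqref{reproduce},
$T_ny_j=y_{j+1}+\overline{\beta_m}\lambda_m^ju_n$. On the other hand,
$T_ne_m=\lambda_me_m+\overline{\beta_m}u_n$. The vectors
$x_{n,j}=\lambda_m^je_m-y_j$ therefore satisfy
\[
 \|x_{n,j}\|\le\frac32,\qquad T_nx_{n,j}=x_{n,j+1},\qquad
 |\pe{x_{n,0},e_m}|\ge\frac12 .
\]
So (a)--(c) hold with $h=e_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Lambda$ has only one cluster point $a$, then $\lambda_n\to a$ and $T-a$ is
compact. It is non-zero when $T$ is not a scalar, and Lomonosov's theorem
applies.

Otherwise, let $a\ne b$ be cluster points and let $0<r<|a-b|/2$. Since
$T^*=D_\Lambda^*+v\otimes u$, both $(T-a)/r$ and $(T^*-\overline b)/r$ are of
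the form \eqref{T}, and each of their diagonals clusters at $0$.
Proposition~\ref{orbit} gives non-zero vectors $x\in X_T(a,r)$ and
$y\in X_{T^*}(\overline b,r)$. By Lemma~\ref{orth}, $y$ is orthogonal to
$X_T(a,r)$. Thus $X_T(a,r)$ is non-zero and not dense, and its closure is a
non-trivial closed hyperinvariant subspace. The last assertion of the theorem
now follows from \eqref{spectral}.
\end{proof}

\section{Zeros of the determinant and the scope of the method}\label{sec3}

Case 1 takes the place of the step in \cite{GG2} that excludes zeros of
\[
 \Delta(z)=1+\sum_{n\ge1}\frac{\alpha_n\overline{\beta_n}}{\lambda_n-z}
\]
on certain vertical lines. That step uses the following statement, quoted in
\cite[Theorem 2.7]{GG2} from \cite{FJKP08}. Let $T\in(\RO)$ and $D=D_\Lambda$,
let $0$ be a cluster point of $\Lambda$ that is not an eigenvalue of $D$, $T$
or $T^*$, and let $u$ lie in the range of $D^{1/2}$. Then $T$ is quasisimilar
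to
\[
 \widetilde T=D+(D^{-1/2}u)\otimes(D^{1/2})^*v .
\]
In this form the statement can fail, precisely at a zero of $\Delta$.

\begin{example}
Let $\Lambda$ enumerate the rationals in $(0,1]$. Choose a unit vector $h$
outside the range of $D^{1/2}$, with no zero coefficient, and put
$u=-v=D^{1/2}h$. Then
\[
 T=D^{1/2}(I-h\otimes h)D^{1/2}
\]
is self-adjoint and belongs to $(\RO)$. It is injective, because $Tx=0$ forces
$D^{1/2}x\in\C h$ and hence $x=0$. However, $\widetilde T=(I-h\otimes h)D$
satisfies $\widetilde T^*h=0$. Adjoints of quasisimilar operators have the same
eigenvalues, so $T$ and $\widetilde T$ are not quasisimilar. Note that
$\Delta(0)=1-\|h\|^2=0$.
\end{example}

Theorem~\ref{main} shows that the conclusions of \cite[Theorem 2.1]{GG2} hold
regardless.

Finally, our argument is specific to rank one, and it does not reprove the
finite rank extension \cite[Theorem 4.1]{GG2}. In higher rank $\Delta_n$ is a
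matrix. The direction that it nearly annihilates may vary along a crossing, and
Lemma~\ref{arc} does not control the resulting vector-valued Cauchy integral.
For perturbations of finite rank or trace class we refer to \cite{GJWZ}.

\end{document}
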